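\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,algorithm,algorithmic,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\A{\bm A}\def\B{\bm B}\def\F{\bm F}\def\M{\bm M}\def\W{\bm W}
\def\X{\bm X}\def\bH{\bm H}\def\bD{\bm\Delta}
\def\ba{\bm a}\def\e{\bm e}\def\bu{\bm u}\def\bv{\bm v}\def\w{\bm w}
\def\x{\bm x}\def\y{\bm y}\def\z{\bm z}
\def\EE{\mathbb E}\def\PP{\mathbb P}\def\RR{\mathbb R}\def\NN{\mathbb N}
\def\calE{\mathcal E}\def\calM{\mathcal M}\def\calN{\mathcal N}
\def\calU{\mathcal U}\def\calV{\mathcal V}\def\calZ{\mathcal Z}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\He}{He}
\newcommand\inp[2]{\langle #1,#2\rangle}
\newcommand\fro[1]{\|#1\|_{\rm F}}

\title{Sparse Phase Retrieval Signal by Signal:\\
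An Adaptive Algorithm and a Matching Low-Degree Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many phaseless Gaussian measurements an efficient algorithm needs
in order to recover a given $s$-sparse signal in $\RR^n$. Cai, Li and You
proved that $O(\bar s s\log n)$ suffice, where $\bar s$ is the stable
sparsity, and later work lowered this bound for some signals. We give an
answer for every signal. If $\mu_1\ge\mu_2\ge\cdots$ are the normalized squared
entries, let $\Lambda_\delta$ be the maximum of
$\sum_{j\ge p}\mu_j/(\mu_p\sum_{j\le p}\mu_j)$ over the $p$ with
$\sum_{j\ge p}\mu_j>\delta^2$. A nearly linear-time algorithm, which knows
neither $s$ nor the $\mu_j$, reaches relative error $O(\delta)$ from
$O(\Lambda_\delta\log n)$ measurements when $\delta\ge1/n$. It converges to the
signal from $O(s+\Lambda_0\log n)$ measurements. Conversely, we prove that
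polynomial estimators of logarithmic degree cannot reach error of order
$\delta$ from $c\Lambda_\delta\log n$ measurements, provided
$s,m\le n^{1-\Omega(1)}$ and $\Lambda_\delta$ exceeds a constant. The two
bounds agree up to a constant factor, and they extend to a matching trade-off
between computation and sample size.
\end{abstract}

\section{Introduction}

The real sparse phase retrieval problem is to find $\x\in\RR^n$, up to sign, from
\begin{equation}\label{eq:model}
y_i=|\inp{\ba_i}{\x}|,\quad i=1,\ldots,m,
\qquad\text{where }\|\x\|_{\ell_0}=s .
\end{equation}
It models imaging systems whose detectors record only intensities. Throughout,
the $\ba_i$ are independent $N(0,\bm I_n)$ vectors. Exhaustive search gives a
good estimate from $O(s\log n)$ measurements \cite{LGS}, and local methods
refine a good estimate with the same number \cite{Sol}. Finding the first
estimate efficiently seems to cost more, by an amount that depends on how the
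energy of $\x$ is spread over its entries. This paper studies that dependence.

\subsection{Related work and contributions}

Let $\mu_1\ge\cdots\ge\mu_n$ be the numbers $x_j^2/\|\x\|^2$ in decreasing
order, and put $\mu_j=0$ for $j>n$. We call this sequence the \emph{profile}
of $\x$, and write
\[
E_p=\sum_{j\le p}\mu_j,\qquad R_p=\sum_{j\ge p}\mu_j=1-E_{p-1},
\qquad \bar s=1/\mu_1 .
\]

\paragraph{Related work.}
Spectral initialization with diagonal screening uses $O(s^2\log n)$
measurements \cite{CLM,SPARTA,JH}. Building on Wu and Rebeschini \cite{WR},
Cai, Li and You \cite{CLY} showed that a truncated power method reaches
relative error $\delta$ when
\[
m\ge C\max\{(\bar ss)^{1/2}\log^3n,\ \bar ss\log n,\ \delta^{-2}s\log n\}.
\]
They also argued that the factor $\bar s$ is unlikely to be removable. Xu,
Zhang and Wang eliminated the $\log^3n$ term \cite{ESP}. Working with complex
measurements, they then obtained the bound $O(G\log n)$ \cite{gESP}, where
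\begin{equation}\label{eq:G}
G=\min_{p\le s}\max\{p^2/E_p^2,\ s/E_p\}\le\bar ss .
\end{equation}
This is the best profile-dependent guarantee for phase retrieval that we know
of. For the related problem of sparse PCA, Xu, Wang and Eldar \cite{SEP} proved
the bound $O(\max_{p\le s}pE_p^{-2}\log n)$ by enlarging the support gradually.
For \emph{linear} measurements, Wen, Zhang and Yu \cite{WZY} showed that
$O(s+\log n)$ suffice when the entries decay geometrically.

The known evidence for hardness is aimed at flat signals. It consists of
statistical query bounds \cite{FLWY} and reductions \cite{BB,LBP} for noisy
models, and of the low-degree bound of Arpino and Venkataramanan \cite{AV},
which covers the noiseless case. The last is a bound for detection. It holds
for $s=o(\sqrt n)$ and $m=o(s^2/\log n)$, and $s^2$ becomes $\bar s^2$ for a
general profile.

\paragraph{Our contributions.}
For $0\le\delta<1$ and an integer $r\ge1$, define
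\begin{equation}\label{eq:Lambda}
s_\delta=\max\{p:R_p>\delta^2\},\qquad
\Lambda_{\delta,r}=\max_{p\le s_\delta}\frac{R_p}{\mu_p\,E_{\max\{p,r\}}},
\qquad \Lambda_\delta=\Lambda_{\delta,1}.
\end{equation}
Note that $s_0=s$. We prove two results.
\begin{itemize}
\item With $O(s_\delta+\Lambda_\delta\log n)$ measurements, a nearly
linear-time algorithm reaches relative error $10\delta$
(Theorem~\ref{thm:upper}). The term $s_\delta$ can be dropped when
$\delta\ge1/n$. Up to a constant, this bound never exceeds those of
\cite{CLY,gESP,SEP}. It can be polynomially smaller than those of
\cite{CLY,gESP}, and it can be smaller than $s\log n$. See Table~\ref{tab}.
\item For every profile, low-degree polynomials need order
$\Lambda_\delta\log n$ measurements, in the parameter range of
Corollary~\ref{cor:match}. This is a bound for estimation in the noiseless
model. It includes the logarithmic factor and allows $s\gg\sqrt n$.
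\end{itemize}
With time $n^{O(r)}$ on one side and degree $r\log n$ on the other, both bounds
hold with $\Lambda_{\delta,r}$ in place of $\Lambda_\delta$. The first stage of
our algorithm adapts the idea of \cite{SEP}. The lower bound is the main
technical contribution.

\begin{table}[t]
\centering
\caption{Order of the number of measurements sufficient for exact recovery,
when $s=\Theta(n^\sigma)$ with $\sigma\in(0,1)$. The last three columns are
profiles supported on $j\le s$.}\label{tab}
\begin{tabular}{l|c|c|c|c}
\toprule
Method & General bound & $\mu_j=1/s$ & $\mu_j\propto j^{-1/2}$ & $\mu_j\propto2^{-j}$\\
\midrule
Spectral \cite{JH} & $s^2\log n$ & $s^2\log n$ & $s^2\log n$ & $s^2\log n$\\
Truncated power \cite{CLY} & $\bar ss\log n$ & $s^2\log n$ & $s^{3/2}\log n$ & $s\log n$\\
gESP \cite{gESP} & $G\log n$ & $s^2\log n$ & $s^{4/3}\log n$ & $s\log n$\\
This paper & $s+\Lambda_0\log n$ & $s^2\log n$ & $s\log n$ & $s+\log n$\\
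\bottomrule
\end{tabular}
\end{table}

\subsection{Notations and outline}

The matrix $\A\in\RR^{m\times n}$ has rows $\ba_i^T$ and columns $\A_c$, and
$n\ge3$. We write $\|\cdot\|$ for the Euclidean norm, $\odot$ for the entrywise
product, and $\dist(\bu,\bv)=\min\|\bu\pm\bv\|$. The vector $\bv_S$ agrees with
$\bv$ on $S$ and vanishes elsewhere. The operator $T_k$ keeps the $k$ entries
of largest modulus, and is the identity if $k\ge n$. For symmetric $\M$,
$\rho(\M,k)$ is the largest spectral norm of a principal submatrix of order at
most $k$. The letters $c,C$, when used as constants, are positive and
universal. The set $\NN$ contains $0$.

Section~\ref{sec:alg} describes the algorithm, Section~\ref{sec:theory} states
and discusses the results, and Section~\ref{sec:proofs} proves them.

\section{Algorithms}\label{sec:alg}

The algorithm has two stages, which use the same measurements. It involves two
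small universal constants $\kappa$ and $\delta_0$, fixed in
Section~\ref{sec:proofs}, and the quantities
\[
K=\lfloor\kappa m/\log n\rfloor,\qquad \nu=\|\y\|/\sqrt m .
\]
The working sparsity $K$ depends only on the size of the data, and $\nu$
estimates $\|\x\|$.

\subsection{Truncated power method with doubling}

Put $\phi_i=1$ for the $\lfloor m/2\rfloor$ largest observations and
$\phi_i=-1$ for the $\lfloor m/2\rfloor$ smallest. If $m$ is odd, the remaining
weight is $0$. The matrix
\begin{equation}\label{eq:W}
\W=\frac1m\sum_{i=1}^m\phi_i\ba_i\ba_i^T
\end{equation}
is close to a multiple of $\x\x^T$ on small principal submatrices. We apply the
truncated power method \cite{YZ} to it.

The method of \cite{CLY} passes from one coordinate to $s$ coordinates in a
single step. Following \cite{SEP}, we let the support grow gradually, so that
the energy already found amplifies the next group of entries. Doubling the
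support at each step is slow enough. We start from the best set of $r$
coordinates, a device used for sparse PCA in \cite{DKWB,HSV}. For $r=1$ this
means picking the largest diagonal entry of $\W$.

\begin{algorithm}[H]
\caption{Truncated Power Method with Doubling}\label{alg:init}
\begin{algorithmic}
\STATE \textbf{Input} $\A$, $\y$, seed size $r$.
\STATE Set $k=\min\{r,K\}$. Let $\w$ maximize $\w^T\W\w$ over $k$-sparse unit vectors.
\WHILE{$k<K$}
\STATE $k\leftarrow\min\{2k,K\}$, then $\w\leftarrow T_k(\W\w)/\|T_k(\W\w)\|$.
\ENDWHILE
\STATE \textbf{Output} $\z_0=\nu\w$.
\end{algorithmic}
\end{algorithm}

\subsection{Refinement with decreasing thresholds}

The second stage uses the gradient step for the amplitude loss,
\[
\mathcal G(\z)=\z+\tfrac1m\A^T\big(\y\odot\sgn(\A\z)-\A\z\big).
\]
Sparsified gradient steps are standard \cite{CLM,SPARTA,Sol}. As in \cite{CLM},
we select entries by their size rather than by their number. An iterate may
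then hold many more than $K$ correct coordinates, while holding at most $K$
incorrect ones. Only the incorrect ones cost a factor $\log n$.

\begin{algorithm}[H]
\caption{Refinement with Decreasing Thresholds}\label{alg:refine}
\begin{algorithmic}
\STATE \textbf{Input} $\A$, $\y$, the output $\z_0$ of Algorithm~\ref{alg:init}, $t_{\max}$.
\FOR{$t=0,\ldots,t_{\max}-1$}
\STATE Set $\varepsilon_t=10\delta_02^{-t}$ and $\theta_t=\nu\varepsilon_t/\sqrt K$.
\STATE Form $\z_{t+1}$ from $\mathcal G(\z_t)$ by zeroing the entries of modulus at most $\theta_t$.
\ENDFOR
\STATE \textbf{Output} $\hat\x=\z_{t_{\max}}$.
\end{algorithmic}
\end{algorithm}

For $r=1$ the two stages take $O(mn(\log m+t_{\max}))$ operations, since $\W$
need not be formed. A general $r$ adds at most $n^r$ eigenvalue problems of
order at most $r$.

\section{Theoretical Results}\label{sec:theory}

\subsection{Theoretical guarantee and sample complexity}

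\begin{theorem}[Recovery guarantee]\label{thm:upper}
There are universal constants $\kappa,\delta_0,C>0$ with the following
property. Let $\x\in\RR^n$ be nonzero, let $r\ge1$ and $0\le\delta\le\delta_0$,
and suppose that
\begin{equation}\label{eq:m}
m\ge C\,(s_\delta+\Lambda_{\delta,r}\log n).
\end{equation}
Then the following holds with probability at least $1-Cn^{-10}$.
\begin{enumerate}
\item[(a)] If $\delta>0$ and $t_{\max}=\lceil\log_2(\delta_0/\delta)\rceil$,
then $\dist(\hat\x,\x)\le10\delta\|\x\|$.
\item[(b)] If $\delta=0$, then $\dist(\z_t,\x)\le2^{-t}\|\x\|$ for all $t$.
For all large $t$, the least-squares solution of $\A\z=\y\odot\sgn(\A\z_t)$
supported on $\supp(\z_t)$ equals $\pm\x$.
\end{enumerate}
\end{theorem}

By Lemma~\ref{lem:profile}(c), $s_\delta\le3\Lambda_{\delta,r}\log n$ when
$\delta\ge1/n$, so the first term in \eqref{eq:m} is then redundant. For exact
recovery of unknown magnitudes it is needed, because if $m<s$ then $\A$ has a
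kernel vector supported on $\supp(\x)$.

\subsection{A matching lower bound}

We use the low-degree framework for estimation of Schramm and Wein \cite{SW}.
Fix a unit vector $\x$ with $s$ nonzero entries. Let $\X$ be obtained from $\x$
by a uniformly random permutation of the coordinates and independent random
sign changes, and let $\y=|\A\X|$. Thus $\X$ has exactly the profile of $\x$.
Since the global sign is not identifiable, the target is $\X\X^T$.

A \emph{degree-$D$ estimator} is an $n\times n$ matrix $\F$ with
$\EE\fro{\F}^2<\infty$ whose entries are polynomials of degree at most $D$ in
$\A$. Their coefficients may be arbitrary measurable functions of $\y$ and of
the profile. For $p\le s$, let $\bH$ be the part of $\X$ that comes from the
$p-1$ largest entries of $\x$, with ties broken in a fixed way. An estimator
\emph{with access to $\bH$} may also use $\bH$ in its coefficients.

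\begin{theorem}[Low-degree lower bound]\label{thm:lower}
There are universal constants $c,C>0$ with the following property. Let
$m,D\ge1$ and $1\le p\le s$. Suppose that
\begin{equation}\label{eq:hard}
\Gamma:=\frac{n}{(m+s)D^4}\ge C
\qquad\text{and}\qquad
\frac{\mu_p}{R_p}\Big(mE_{p-1}+\sqrt{mD}+D\Big)\le c\log\Gamma .
\end{equation}
Put $\bD=\X\X^T-\bH\bH^T$. Every degree-$D$ estimator $\F$ with access to $\bH$
satisfies
\begin{equation}\label{eq:corr}
|\EE\inp{\F}{\bD}|\le81\,\Gamma^{-1/4}\big(\EE\fro{\F}^2\;\EE\fro{\bD}^2\big)^{1/2}.
\end{equation}
Consequently $\EE\fro{\F-\X\X^T}^2\ge(1-81^2\Gamma^{-1/2})R_p$.
\end{theorem}

So an estimator that is given the $p-1$ largest entries still learns almost
nothing about the others. Choosing $p$ well gives the converse of
Theorem~\ref{thm:upper}.

\begin{corollary}\label{cor:match}
For each $\sigma\in(0,1)$ there is $c_\sigma>0$ such that the following holds
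for all sufficiently large $n$. Let $0\le\delta\le1/2$, $r\ge1$,
$\max\{s,m\}\le n^\sigma$ and $1\le D\le\min\{r\log n,\ n^{(1-\sigma)/8}\}$. If
\[
\max\{m,D\}\le c_\sigma\Lambda_{\delta,r}\log n,
\]
then \eqref{eq:hard} holds for some $p\le s_\delta$. In particular, every
degree-$D$ estimator satisfies $\EE\fro{\F-\X\X^T}^2\ge R_p/2>\delta^2/2$.
\end{corollary}

\subsection{Discussion on sample complexity}

\paragraph{Tightness.}
Since $E_{\max\{p,r\}}\le rE_p$, we have
$\Lambda_\delta/r\le\Lambda_{\delta,r}\le\Lambda_\delta$. Fix $r$ and let
$1/n\le\delta\le\delta_0$. Above a constant times $\Lambda_\delta\log n$
measurements, our algorithm achieves
$\fro{\hat\x\hat\x^T-\X\X^T}=O(\delta)$. Below a smaller constant times
$\Lambda_\delta\log n$, and in the range of Corollary~\ref{cor:match}, every
estimator of degree $r\log n$ has root mean square error at least
$\delta/\sqrt2$. Here the condition on $D$ excludes only bounded
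$\Lambda_\delta$, for which $O(\log n)$ measurements suffice.

The restriction $m\le n^\sigma$ cannot simply be dropped, because $O(n)$
measurements suffice for every signal \cite{CC}. The bounds also match for
growing $r$. For example, a flat signal has $\Lambda_{\delta,r}=s^2/r$ when
$r\le s$.

\paragraph{Comparison with earlier bounds.}
Lemma~\ref{lem:profile}(d) gives
\begin{equation}\label{eq:chain}
\max\{s,\Lambda_0/9\}\le\max_{q\le s}q/E_q^2\le G\le\bar ss .
\end{equation}
Take $\mu_j\propto j^{-a}$ for $j\le s$, with fixed $0\le a<1$. Then
$E_p\asymp(p/s)^{1-a}$, and
\[
\bar ss\asymp s^{2-a},\qquad G\asymp s^{2/(1+a)},\qquad
\Lambda_0\asymp s^{\max\{2-2a,\,1\}} .
\]
Our exponent is strictly the smallest for every $0<a<1$. If
$\mu_j\propto2^{-j}$, then $\Lambda_0\le4$. In general,
Lemma~\ref{lem:profile}(b) and \eqref{eq:chain} show that $\Lambda_0=O(s)$
if and only if $E_p=\Omega(\sqrt{p/s})$ uniformly in $p\le s$.

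\paragraph{The factor $\bar s$.}
Let $2\le\bar s\le s$, let $\mu_1=1/\bar s$, and let the other $s-1$ nonzero
entries be equal. Taking $p=2$ in \eqref{eq:Lambda} gives
$\Lambda_\delta\ge\bar s(s-1)/2$ for $\delta\le1/2$. Thus, in the range of
Corollary~\ref{cor:match}, the bound $\bar ss\log n$ cannot be improved by
low-degree estimators as a function of $(\bar s,s,n)$ alone. This proves a
computational form of the conjecture in \cite{CLY}.

\paragraph{Scope of the lower bound.}
Theorem~\ref{thm:lower} is an unconditional statement about polynomials. For
general efficient algorithms it is evidence of hardness and not a proof, and we
do not claim that our algorithm is itself a low-degree polynomial. Lattice
reduction can beat such bounds when the entries lie in a known discrete set
and the data are exponentially precise \cite{GKZ}. Our estimators are told the
profile, so the bound also holds for any continuous mixture of profiles
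satisfying \eqref{eq:hard}, where that discreteness is absent.

\section{Proofs}\label{sec:proofs}

Both algorithms commute with rescaling of $\x$, so we assume $\|\x\|=1$.

\subsection{Technical Lemmas}

\begin{lemma}\label{lem:profile}
Let $0\le\delta\le1/2$ and $\Lambda=\Lambda_{\delta,r}$. Then $\Lambda\ge1$, and:
\begin{enumerate}
\item[(a)] $R_p\le\Lambda\mu_p\le\Lambda/p$ for $p\le s_\delta$;
\item[(b)] if $k\ge r$ and $E_k\le1/2$, then $k\le2\Lambda E_k^2$;
\item[(c)] $s_\delta\le1+2\Lambda\log(1/\delta)$ if $\delta>0$;
\item[(d)] the inequalities \eqref{eq:chain} hold.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound $\Lambda\ge1$ and part (a) follow from \eqref{eq:Lambda}. In (b) we
have $R_k\ge1/2>\delta^2$ and $\mu_k\le E_k/k$, so $\Lambda\ge k/(2E_k^2)$.
By (a), $R_{p+1}\le(1-1/\Lambda)R_p$ for $p\le s_\delta$. Hence
$\delta^2<R_{s_\delta}\le e^{-(s_\delta-1)/\Lambda}$, which is (c).

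For (d), put $Q=\max_{q\le s}q/E_q^2$, so that $Q\ge s$. Let $p\le s$. If
$E_p\ge1/2$, then $R_p/(\mu_pE_p)\le2s\le2Q$. Otherwise let $q$ be the least
index with $E_q\ge2E_p$. Then $E_q\le3E_p$ and $q\mu_p\ge E_q-E_p\ge E_p$, so
$R_p/(\mu_pE_p)\le q/E_p^2\le9Q$. Thus $\Lambda_0\le9Q$.

Now let $p,q\le s$. If $q\le p$, then $E_q\ge qE_p/p$, so
$q/E_q^2\le p^2/E_p^2$. If $q>p$, then $E_q^2\ge E_p\cdot q/s$, so
$q/E_q^2\le s/E_p$. Hence $Q\le G$. Taking $p=1$ in \eqref{eq:G} gives
$G\le\bar ss$.
\end{proof}

\begin{lemma}\label{lem:W}
Let $m\ge C\log n$ and $\lambda=\frac1m\sum_i\phi_iy_i^2$. With probability
$1-O(n^{-10})$ we have $\lambda\ge1/6$, and $\M=\W/\lambda-\x\x^T$ satisfies
\[
\rho(\M,k)\le C_1\sqrt{k\log n/m}\qquad\text{for all }1\le k\le m/\log n,
\]
where $C_1$ is universal.
\end{lemma}

\begin{proof}
We have $\PP(y_i\le1/2)>0.3$ and $\PP(y_i\ge1)>0.3$. So, with probability
$1-O(e^{-cm})$, each of these inequalities holds for at least $m/4$ indices,
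and also $\|\y\|^2\le2m$. Let $b$ be a median of the $y_i^2$. Since
$\sum_i\phi_i=0$, on this event
$\lambda=\frac1m\sum_i|y_i^2-b|\ge\frac14\cdot\frac34>\frac16$.

Condition on a value of $\bm g=\A\x$ in this event, which fixes the $\phi_i$.
Write $\ba_i=g_i\x+\ba_i^\perp$. The $\ba_i^\perp$ are independent standard
Gaussian vectors in $\x^\perp$. For a unit vector $\w$, using
$\sum_i\phi_i=0$ again,
\[
\w^T(\W-\lambda\x\x^T)\w=\frac{2\inp{\w}{\x}}m\sum_i\phi_ig_i\inp{\ba_i^\perp}{\w}
+\frac1m\sum_i\phi_i\big(\inp{\ba_i^\perp}{\w}^2-\EE\inp{\ba_i^\perp}{\w}^2\big).
\]
The first term is a centered Gaussian of variance at most $8/m$. The second is
an average of independent centered variables of bounded subexponential norm. By
Bernstein's inequality \cite[Theorem 2.8.1]{Ver}, the left side exceeds $t$ in
modulus with probability at most $4\exp(-cm\min\{t,t^2\})$.

Take a $1/4$-net of the unit sphere on each support of size $\min\{k,n\}$, with
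at most $(9n)^k$ points in all. The norm of a symmetric matrix is at most twice
the largest modulus of its quadratic form on such a net. A union bound over the
nets and over $k$, with $t=C\sqrt{k\log n/m}$, finishes the proof.
\end{proof}

\begin{lemma}\label{lem:local}
There are universal constants $\delta_0\in(0,1/30]$ and $c_0>0$ with the
following property. Fix $S\subset[n]$ and $K\ge1$ with $|S|+K\log n\le c_0m$.
With probability $1-O(n^{-10})$, for all $U\subset[n]$ with $|U|\le K$, the
columns of $\A$ in $S\cup U$ are linearly independent, and
\[
\|(\mathcal G(\z)-\x)_{S\cup U}\|\le\tfrac1{10}\|\z-\x\|
\]
for all $\z$ with $|\supp(\z)\setminus S|\le K$ and $\|\z-\x\|\le10\delta_0$.
\end{lemma}

\begin{proof}
Consider the subspaces $\calV$ spanned by $\x$, the coordinate vectors in $S$,
and at most $2K$ further coordinate vectors. There are at most
$(n+1)^{2K}\le e^{4c_0m}$ of them, each of dimension at most $3c_0m$. For a
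small constant $b>0$, at most $(e/2b)^{2bm}$ sets $I\subset[m]$ have
$|I|\le2bm$.

With probability at least $1-2e^{-t^2/2}$, a standard Gaussian $k\times d$
matrix maps all unit vectors to vectors with norm in $\sqrt k\pm(\sqrt d+t)$
\cite{DS}. Apply this with $t=\sqrt m/200$ and take a union bound. If $b$ and
then $c_0$ are small enough, then with probability $1-O(n^{-10})$,
\begin{equation}\label{eq:rip}
\big|\inp{\bu}{\bv}-\tfrac1m\inp{\A\bu}{\A\bv}\big|\le\tfrac1{30}\|\bu\|\|\bv\|,
\qquad \|(\A\bv)_I\|^2\le\tfrac m{30}\|\bv\|^2
\end{equation}
for all such $\calV$ and $I$ and all $\bu,\bv\in\calV$. This gives the linear
independence. Since $\PP(y_i\le b)\le0.8b$, we may also assume that at most
$bm$ indices have $y_i\le b$. Define $\delta_0$ by $(10\delta_0)^2=b^3/2$.

Let $\bv=\z-\x$ and $I=\{i:y_i\le|\inp{\ba_i}{\bv}|\}$. Then
$|I|\le bm+\|\A\bv\|^2/b^2\le2bm$. The vector
$\bm q=\y\odot\sgn(\A\z)-\A\x$ vanishes outside $I$, and
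$|q_i|\le2y_i\le2|\inp{\ba_i}{\bv}|$ on $I$. Any unit vector $\bu$ supported on
$S\cup U$ lies in a common $\calV$ with $\bv$. By \eqref{eq:rip},
\[
\inp{\bu}{\mathcal G(\z)-\x}
=\inp{\bu}{\bv}-\tfrac1m\inp{\A\bu}{\A\bv}+\tfrac1m\inp{(\A\bu)_I}{\bm q}
\le\tfrac1{30}\|\bv\|+\tfrac2{30}\|\bv\|.\qedhere
\]
\end{proof}

The last lemma is a counting estimate used in the lower bound.

\begin{lemma}\label{lem:count}
Let $w_0=1$, $w_1=\eta\ge0$, and $w_d=6^d$ for $d\ge2$. Let $\varrho\ge1/s$ and
$k\in\NN$. Let $Q_k(\varrho)$ be the sum of $\prod_iw_{d_i}\varrho^{d_i}$ over
all $(d_i)\in\NN^m$ with $\sum_id_i\le D$ and $\sum_i(d_i-1)_+\ge k$. Then
\[
Q_k(\varrho)\le\big(12(m+s)\varrho^2\big)^k
\exp\big(6+\varrho(m\eta+18\sqrt{mD}+12D)\big).
\]
\end{lemma}

\begin{proof}
Put $q=12(m+s)\varrho^2$ and note that $6\varrho/q\le1/2$. If $q\le1$, the
second constraint on $(d_i)$ gives
\[
Q_k(\varrho)\le q^k\Big(1+\eta\varrho+\sum_{d\ge2}(6\varrho)^dq^{1-d}\Big)^m
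\le q^k\Big(1+\eta\varrho+\frac6{m+s}\Big)^m\le q^ke^{m\eta\varrho+6}.
\]
If $q>1$, put $\varrho_0=\frac1{12}\min\{1,\sqrt{D/m}\}$ and
$v=\min\{1,\varrho_0/\varrho\}$. The first constraint gives
\[
Q_k(\varrho)\le v^{-D}\Big(1+\eta v\varrho+\sum_{d\ge2}(6v\varrho)^d\Big)^m
\le\exp\big(D\varrho/\varrho_0+m\eta\varrho+72m\varrho\varrho_0\big).
\]
Finally, $D/\varrho_0\le12D+12\sqrt{mD}$, $72m\varrho_0\le6\sqrt{mD}$ and
$q^k\ge1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

Write $\Lambda=\Lambda_{\delta,r}$. Let $S$ index the $s_\delta$ largest
entries of $\x$, so that $\|\x_{S^c}\|\le\delta$. Take $\delta_0$ and $c_0$
from Lemma~\ref{lem:local}. Choose $\kappa\le\min\{1,c_0\}/2$ with
$C_1\sqrt{8\kappa}\le\delta_0^2$. If the constant in \eqref{eq:m} is large
enough, then
\[
K\ge\Lambda/\delta_0^2,\qquad |S|+K\log n\le c_0m .
\]
We work on the event where Lemmas \ref{lem:W} and \ref{lem:local} hold and
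$|\nu-1|\le\delta_0$. It has probability $1-O(n^{-10})$, and the rest of the
proof is deterministic.

\medskip\noindent\textit{Step 1: The noise is small at every scale.}
By Lemma~\ref{lem:profile}(a),
\begin{equation}\label{eq:EK}
1-E_K=R_{K+1}\le\max\{\delta^2,\Lambda/(K+1)\}\le\delta_0^2 .
\end{equation}
Let $\min\{r,K\}\le k\le K$. We claim that $k/K\le4E_k^2$. This is clear if
$E_k>1/2$. Otherwise $k<K$ by \eqref{eq:EK}, so $k\ge r$, and the claim follows
from Lemma~\ref{lem:profile}(b) and $K\ge\Lambda$. Lemma~\ref{lem:W} now gives
\begin{equation}\label{eq:noise}
\rho(\M,2k)\le C_1\sqrt{2\kappa k/K}\le\delta_0^2E_k .
\end{equation}

\medskip\noindent\textit{Step 2: Analysis of Algorithm~\ref{alg:init}.}
We show that every pair $(k,\w)$ it produces satisfies
\begin{equation}\label{eq:inv}
|\inp{\w}{\x}|\ge(1-4\delta_0^2)\sqrt{E_k}.
\end{equation}
For the first pair, compare $\w$ with $T_k(\x)/\sqrt{E_k}$. By
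\eqref{eq:noise}, $\inp{\w}{\x}^2\ge(1-2\delta_0^2)E_k$, which implies
\eqref{eq:inv}.

Suppose that \eqref{eq:inv} holds, and let $k'=\min\{2k,K\}$. Since
$E_{k'}\le2E_k$, we have $|\inp{\w}{\x}|\ge\sqrt{E_{k'}}/2$. The vector $\W\w$
is a nonzero multiple of $\x+\e$, where $\e=\M\w/\inp{\w}{\x}$. By
\eqref{eq:noise}, $\|\e_T\|\le2\delta_0^2\sqrt{E_{k'}}$ whenever $|T|\le k'$.
Put $\bv=T_{k'}(\x+\e)$. Comparison with the $k'$ largest coordinates of $\x$
gives $\|\bv\|\ge(1-2\delta_0^2)\sqrt{E_{k'}}$. Therefore
\[
\frac{\inp{\bv}{\x}}{\|\bv\|}=\|\bv\|-\frac{\inp{\bv}{\e}}{\|\bv\|}
\ge(1-4\delta_0^2)\sqrt{E_{k'}} ,
\]
which is \eqref{eq:inv} for the next pair.

At $k=K$, \eqref{eq:EK} and \eqref{eq:inv} give
$\dist(\w,\x)^2\le10\delta_0^2$. After replacing $\x$ by $-\x$ if necessary, we
have $\|\z_0-\x\|\le(1+\sqrt{10})\delta_0\le\varepsilon_0$. The map
$\mathcal G$ is odd, so Lemma~\ref{lem:local} holds for either sign.

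\medskip\noindent\textit{Step 3: Analysis of Algorithm~\ref{alg:refine}.}
The statement
\begin{equation}\label{eq:ind}
\|\z_t-\x\|\le\varepsilon_t,\qquad|\supp(\z_t)\setminus S|\le K
\end{equation}
holds for $t=0$. We show that it passes from $t$ to $t+1$ whenever
$\delta\le\varepsilon_t/10$. Write $\mathcal G(\z_t)=\x+\e$ and
$T=\supp(\z_{t+1})$. Lemma~\ref{lem:local} gives
$\|\e_{S\cup U}\|\le\varepsilon_t/10$ for $|U|\le K$. If $T\setminus S$
contained a set $U$ of size $K$, then
\[
\nu\varepsilon_t=\theta_t\sqrt K<\|\x_U\|+\|\e_U\|\le\varepsilon_t/5,
\]
which is false. Hence $|T\setminus S|\le K$ and $\|\e_T\|\le\varepsilon_t/10$.

We have $\z_{t+1}-\x=\e_T-\x_{T^c}$, and we split $\x_{T^c}$ into three parts.
\begin{itemize}
\item The entries outside $S$ have norm at most $\delta\le\varepsilon_t/10$.
\item If $j\in S\setminus T$ and $|x_j|>2\theta_t$, then $|x_j|\le2|e_j|$.
These entries have norm at most $2\varepsilon_t/10$.
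\item If some entries in $S$ have modulus at most $2\theta_t$, let
$p\le s_\delta$ be the least index with $\mu_p\le4\theta_t^2$. By
Lemma~\ref{lem:profile}(a), these entries have norm at most
$\sqrt{R_p}\le2\theta_t\sqrt\Lambda\le2\nu\delta_0\varepsilon_t\le\varepsilon_t/10$.
\end{itemize}
Adding the four bounds gives
$\|\z_{t+1}-\x\|\le\varepsilon_t/2=\varepsilon_{t+1}$.

In part (a), $t_{\max}$ is the first $t$ with $\varepsilon_t\le10\delta$, so
\eqref{eq:ind} holds at $t_{\max}$. In part (b) it holds for all $t$. Almost
surely no $y_i$ vanishes, so for large $t$ we have $\sgn(\A\z_t)=\sgn(\A\x)$
and $\supp(\z_t)\supset\supp(\x)$. The columns in $\supp(\z_t)$ are independent
by Lemma~\ref{lem:local}, so least squares returns $\x$.\qed

\subsection{Proof of Theorem \ref{thm:lower}}

We compare the model in which a given coordinate belongs to the support with
the model in which it does not. Comparing two planted models through
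cumulant-like quantities goes back to \cite{SW,RSWY}, and the use of a dual
certificate follows \cite{SoW}. Our model has no additive noise, so we build
the certificate from the columns of $\A$ outside the support. We also treat a
whole column as one variable. The factorial losses in the cumulant bounds then
depend on the number of columns rather than on the degree, and this preserves
the factor $\log n$.

\medskip\noindent\textit{Step 1: Side information.}
Let $L=s-p+1$, and for $l\in[L]$ put
\[
\beta_l=\sqrt{\mu_{p-1+l}/R_p},\qquad
N_l=\big\lceil\tfrac n4(\beta_l^2+1/s)\big\rceil,\qquad
\tau=\beta_1^2=\mu_p/R_p .
\]
Then $\sum_l\beta_l^2=1$ and $\tau\ge1/s$. Since $\Gamma$ is large,
$N_l\ge n/(4s)\ge D+3$ and $p-1+\sum_lN_l\le n/2+s\le n$.

We generate $\X$ as follows. First draw $\bH$. Then draw uniformly random
disjoint \emph{blocks} $I_1,\ldots,I_L\subset[n]\setminus\supp(\bH)$ of sizes
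$N_1,\ldots,N_L$. Finally draw independent uniform positions $J_l\in I_l$ and
signs $\chi_l$, and set $X_{J_l}=\chi_l\beta_l\sqrt{R_p}$. By symmetry,
$(\X,\bH)$ has the required law. Until the end of Step 5 we condition on $\bH$
and the blocks.

Call the columns $J_l$ \emph{planted}, and put $\B_l=\chi_l\A_{J_l}$ and
$\z=\sum_l\beta_l\B_l$. Then $\y=|\A\bH+\sqrt{R_p}\,\z|$. Let $\omega_i$
consist of $y_i$ and the entries of $\ba_i$ outside the blocks, and let
$\omega=(\omega_i)_{i\le m}$. Three facts follow from the construction.
\begin{itemize}
\item The pair $(\B,\omega)$ is independent of $(J,\chi)$, and its $m$ rows are i.i.d.
\item Given $(J,\chi,\B,\omega)$, the non-planted columns in the blocks are
independent standard Gaussian vectors.
\item Each entry of $\F$ is a polynomial of degree at most $D$ in the columns
in the blocks, with coefficients depending only on $\omega$. We call a
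square-integrable function of this form \emph{admissible}.
\end{itemize}

Let $\He_k$ be the monic Hermite polynomials for $N(0,1)$. For
$\alpha\in\NN^m$ put $h_\alpha(\bv)=\prod_i\He_{\alpha_i}(v_i)/\sqrt{\alpha_i!}$,
$|\alpha|=\sum_i\alpha_i$ and $\alpha!=\prod_i\alpha_i!$. Define
$\zeta_{i,k}=\EE[\He_k(z_i)\mid\omega_i]$. From now on, $w_d$ is as in
Lemma~\ref{lem:count} with $\eta=146E_{p-1}$.

\begin{lemma}\label{lem:moments}
For $\alpha_1,\ldots,\alpha_L\in\NN^m$ and $d_i=\sum_l\alpha_{l,i}$,
\begin{equation}\label{eq:mom}
\EE\Big[\prod_lh_{\alpha_l}(\B_l)\Bigm|\omega\Big]
=\prod_l\frac{\beta_l^{|\alpha_l|}}{\sqrt{\alpha_l!}}\prod_i\zeta_{i,d_i}.
\end{equation}
Moreover, $\EE\prod_q\zeta_{i,k_q}^2\le w_d\,d!$ whenever $\sum_qk_q=d$.
\end{lemma}

\begin{proof}
Let $\bm b$ be the $i$th row of $\B$, so that $z_i=\inp{\bm b}{\bm\beta}$. The
component of $\bm b$ orthogonal to $\bm\beta$ is independent of
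$(z_i,\omega_i)$. Hence
\[
\EE\big[e^{\inp{\bm t}{\bm b}-\|\bm t\|^2/2}\bigm|z_i,\omega_i\big]
=e^{\inp{\bm t}{\bm\beta}z_i-\inp{\bm t}{\bm\beta}^2/2}.
\]
Comparing coefficients in $\bm t$ and using independence of the rows gives
\eqref{eq:mom}.

Gaussian hypercontractivity \cite[Chapter 5]{Jan} gives
$\|\He_k(z_i)\|_{L^a}\le a^{k/2}\sqrt{k!}$ for $a\ge2$. Discard the factors
with $k_q=0$, which equal $1$. The H\"older and Jensen inequalities give
\[
\EE\prod_q\zeta_{i,k_q}^2\le\prod_q\|\He_{k_q}(z_i)\|_{L^{2d/k_q}}^2
\le\prod_q(2d/k_q)^{k_q}k_q!\le(2d)^d\le6^dd! .
\]

It remains to show that $\EE\zeta_{i,1}^2\le146E$, where $E=E_{p-1}$. If
$E>1/2$, this follows from $\EE\zeta_{i,1}^2\le1$. Otherwise $R_p\ge1/2$. Put
$u=\inp{\ba_i}{\bH}\sim N(0,E)$. Given $u$, the variable $u+\sqrt{R_p}z_i$ has
law $N(u,R_p)$ and modulus $y_i$. Therefore
\[
\zeta_{i,1}=\frac{y_i\tanh(y_iu/R_p)-u}{\sqrt{R_p}},\qquad
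|\zeta_{i,1}|\le\sqrt2\,|u|\,(2y_i^2+1).
\]
By H\"older's inequality, $\EE\zeta_{i,1}^2\le2E(4\cdot15+4\cdot3+1)=146E$.
\end{proof}

\medskip\noindent\textit{Step 2: A dual certificate.}
Fix a set $\calM$ of one or two \emph{marked} columns in distinct blocks, and
let $l_c$ be the block of $c\in\calM$. Let $\calE_1$ be the event that all
marked columns are planted, with prescribed signs. Let $\calE_0$ be the event
that none of them is planted. Steps 2--4 prove that every admissible $f$
satisfies
\begin{equation}\label{eq:key}
\big(\EE[f\mid\calE_1]\big)^2\le2e^6\,\Gamma^{1/2}\;\EE[f^2\mid\calE_0].
\end{equation}
Changing the sign of a marked column in $f$ does not change the right side. So
we may take the prescribed signs to be positive.

Introduce a commuting variable $\xi_{l,\alpha}$ for each $l\in[L]$ and each
$\alpha\in\NN^m$ with $|\alpha|\in\{2,4,\ldots\}$. For
$\gamma=(\gamma_c)_{c\in\calM}$ with arbitrary $\gamma_c\in\NN^m$, define the
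formal power series
\begin{gather*}
P_l=1+\sum_\alpha h_\alpha(\B_l)\,\xi_{l,\alpha},\qquad
\calZ=\EE\Big[\prod_{l\in[L]}P_l\Bigm|\omega\Big],\\
\calN_\gamma=\EE\Big[\prod_{c\in\calM}h_{\gamma_c}(\B_{l_c})
\prod_{l:\,I_l\cap\calM=\emptyset}P_l\Bigm|\omega\Big].
\end{gather*}
Expectations are taken coefficientwise. The constant term of $\calZ$ is $1$, so
$\calZ$ is invertible.

A \emph{configuration} of length $j\ge0$ is a tuple
$\mathbf c=(\gamma;(l_1,\alpha_1),\ldots,(l_j,\alpha_j))$, where each
$(l_t,\alpha_t)$ indexes a variable. Its degree is
$\sum_c|\gamma_c|+\sum_t|\alpha_t|$. Define a linear map $\Phi_\gamma$ from
power series to polynomials as follows. If $\mathbf c$ has degree at most $D$,
set
\[
\Phi_\gamma\Big(\prod_{t=1}^j\xi_{l_t,\alpha_t}\Big)
=\prod_{c\in\calM}h_{\gamma_c}(\A_c)\cdot
\operatorname*{avg}_{c_1,\ldots,c_j}\ \prod_{t=1}^jh_{\alpha_t}(\A_{c_t}),
\]
where the average is over distinct columns $c_t\in I_{l_t}\setminus\calM$. If
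the degree exceeds $D$, the image is $0$. Define $\Phi^J_\gamma$ in the same
way, with the extra requirement that no $c_t$ is planted. There are enough
columns, because $j\le D/2$ and $N_l\ge D+3$.

For fixed $\omega$, let $\inp{\cdot}{\cdot}_*$ be the $L^2$ inner product under
which all columns in the blocks are independent standard Gaussian vectors. We
claim that, for every power series $\calU$ with coefficients depending only on
$\omega$,
\begin{align}
\EE[f\mid\calE_1,\omega]&=\sum_\gamma\inp{f}{\Phi_\gamma(\calN_\gamma)}_*,\label{eq:id1}\\
\EE[f\,\Phi^J_\gamma(\calU)\mid\calE_0,\omega]&=\inp{f}{\Phi_\gamma(\calU\calZ)}_*.\label{eq:id2}
\end{align}
To see this, expand $f$ in the Hermite basis of the planted columns. For any
polynomial $g$ in the non-planted columns of the blocks,
\[
\EE[fg\mid J,\chi,\omega]=\sum_{\alpha'_1,\ldots,\alpha'_L}
\prod_l\chi_l^{|\alpha'_l|}\;\EE\Big[\prod_lh_{\alpha'_l}(\B_l)\Bigm|\omega\Big]
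\Big\langle f,\ g\prod_lh_{\alpha'_l}(\A_{J_l})\Big\rangle_* .
\]
Averaging over a sign $\chi_l$ removes the terms with $|\alpha'_l|$ odd.
Hermite products of degree above $D$ are orthogonal to $f$.

For \eqref{eq:id1}, take $g=1$ and average over $(J_l,\chi_l)$ in the blocks
with no marked column. For \eqref{eq:id2}, it suffices to treat a monomial
$\calU$. Take $g=\Phi^J_\gamma(\calU)$ and average over all $(J_l,\chi_l)$.
On $\calE_0$, the column $J_l$ together with the $c_t$ in block $l$ is a
uniformly random tuple of distinct elements of $I_l\setminus\calM$. So each
factor $h_{\alpha'_l}(\A_{J_l})$ with $\alpha'_l\ne0$ has the effect of
multiplying $\calU$ by $\xi_{l,\alpha'_l}$. This proves the claim.

Now put $V=\sum_\gamma\Phi^J_\gamma(\calN_\gamma/\calZ)$, which is a finite
sum. The law of $\omega$ is the same given $\calE_0$ and given $\calE_1$. Hence
\eqref{eq:id1} and \eqref{eq:id2} give
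$\EE[f\mid\calE_1]=\EE[fV\mid\calE_0]$. By the Cauchy--Schwarz inequality,
\eqref{eq:key} will follow from
\begin{equation}\label{eq:goal}
\EE[V^2\mid\calE_0]\le2e^6\,\Gamma^{1/2}.
\end{equation}

\medskip\noindent\textit{Step 3: The coefficients of the certificate.}
For a configuration $\mathbf c$, write $\partial_t$ for the derivative in
$\xi_{l_t,\alpha_t}$, and put
$u(\mathbf c)=\partial_1\cdots\partial_j(\calN_\gamma/\calZ)|_{\xi=0}$.

Given $J$ and $\omega$ on $\calE_0$, distinct pairs of $\gamma$ and a monomial
have orthogonal images under the maps $\Phi^J_\gamma$. Consider the monomial of
$\mathbf c$, and let $a$ be the product of the factorials of the multiplicities
of its variables. Its coefficient in $\calN_\gamma/\calZ$ is $u(\mathbf c)/a$,
and it arises from $j!/a$ configurations. Its image averages orthonormal
functions over at least $\prod_t(N_{l_t}/2)$ tuples, and each function occurs
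$a$ times. So the image has squared norm at most $2^ja/\prod_tN_{l_t}$.
Consequently
\begin{equation}\label{eq:norm}
\EE[V^2\mid\calE_0]\le\sum_{0\le j\le D/2}\frac{2^j}{j!}
\sum_{\mathbf c}\frac{\EE\,u(\mathbf c)^2}{N_{l_1}\cdots N_{l_j}},
\end{equation}
where $\mathbf c$ runs over configurations of length $j$ and degree at most $D$.

Call the elements of the disjoint union $\calM\sqcup[j]$ \emph{vertices}, and
write $\alpha_c=\gamma_c$ for $c\in\calM$. Let $d_i=\sum_t\alpha_{t,i}$, summed
over all vertices. Expanding $1/\calZ=\sum_k(1-\calZ)^k$ gives
\[
u(\mathbf c)=\sum_{k\ge0}(-1)^k\sum_{(S_0,\ldots,S_k)}
\partial_{S_0}\calN_\gamma(0)\prod_{q=1}^k\partial_{S_q}\calZ(0).
\]
The inner sum is over ordered partitions of $[j]$ in which only $S_0$ may be
empty. There are at most $(j+1)^j$ terms in all. Each factor is either zero or
a moment of the form \eqref{eq:mom}. In a nonzero term, the orders of the
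factors $\zeta_{i,\cdot}$ from row $i$ add up to $d_i$. By
Lemma~\ref{lem:moments}, independence of the rows and the triangle inequality
in $L^2$,
\begin{equation}\label{eq:ubound}
\EE\,u(\mathbf c)^2\le(j+1)^{2j}
\prod_{t\in\calM\sqcup[j]}\frac{\beta_{l_t}^{2|\alpha_t|}}{\alpha_t!}
\prod_iw_{d_i}d_i! .
\end{equation}

Join two vertices $t,t'$ by a \emph{block edge} if $l_t=l_{t'}$, and by a
\emph{row edge} if $\alpha_{t,i}\alpha_{t',i}>0$ for some $i$. We claim that
$u(\mathbf c)=0$ if some connected component $T$ of this graph avoids $\calM$.

Set to zero all variables that do not occur in $\mathbf c$. The blocks of $T$
contain no marked column, so the product $P_T$ of their series $P_l$ occurs in
both $\calN_\gamma$ and $\calZ$. It shares no row of $\B$ and no variable with
the remaining factors. The rows of $\B$ are independent given $\omega$, so
$\EE[P_T\mid\omega]$ factors out of both series and cancels. The quotient is
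then free of the variables of $T$, which proves the claim.

\medskip\noindent\textit{Step 4: Summing over configurations.}
By the claim, a configuration with $u(\mathbf c)\ne0$ has a spanning forest
rooted at $\calM$. Such a forest assigns a parent and an edge type to each
$t\in[j]$, so there are at most $(2(j+1))^j$ possible forests. Fix one, and let
$k$ be its number of row edges. The forest edges that can be attributed to row
$i$ form a forest on at most $d_i$ vertices. Hence
\begin{equation}\label{eq:excess}
\sum_i(d_i-1)_+\ge k .
\end{equation}

We first sum over $l_1,\ldots,l_j$, with the $\alpha_t$ fixed.
\begin{itemize}
\item A marked vertex contributes $\beta_{l_t}^{2|\alpha_t|}\le\tau^{|\alpha_t|}$.
\item If $t$ is joined to its parent by a block edge, then $l_t$ is determined
by the parent, and $\beta_{l_t}^{2|\alpha_t|}/N_{l_t}\le\tau^{|\alpha_t|}\cdot4s/n$.
\item If it is joined by a row edge, we sum over $l_t$ freely. Since
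$|\alpha_t|\ge2$ and $N_l\ge n\beta_l^2/4$,
\[
\sum_l\frac{\beta_l^{2|\alpha_t|}}{N_l}\le\frac4n\sum_l\beta_l^{2|\alpha_t|-2}
\le\tau^{|\alpha_t|}\cdot\frac4{n\tau^2}.
\]
\end{itemize}
Next we sum over the $\alpha_t$ with the $d_i$ fixed. By the multinomial
theorem, the sum of $\prod_id_i!/\prod_t\alpha_t!$ is at most
$(j+2)^{\sum_id_i}$. Last, we sum over the $d_i$, subject to $\sum_id_i\le D$
and \eqref{eq:excess}.

Put $\Psi=\tau(m\eta+18\sqrt{mD}+12D)$. By \eqref{eq:ubound} and
Lemma~\ref{lem:count}, the configurations with this forest contribute to the
inner sum in \eqref{eq:norm} at most $(j+1)^{2j}$ times
\[
\Big(\frac{4s}n\Big)^{j-k}\Big(\frac4{n\tau^2}\Big)^kQ_k\big((j+2)\tau\big)
\le\Big(\frac{48(j+2)^2(m+s)}n\Big)^je^{6+(j+2)\Psi}.
\]
We have $(j+1)^j\le e^jj!$, and $j+2\le3D/2$ for $1\le j\le D/2$. Summing over
forests and over $j$ gives
\[
\EE[V^2\mid\calE_0]\le e^{6+2\Psi}\sum_{0\le j\le D/2}
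\Big(\frac{192e\,(j+2)^4(m+s)\,e^\Psi}n\Big)^j
\le e^{6+2\Psi}\sum_{j\ge0}\Big(\frac{3000\,e^\Psi}\Gamma\Big)^j .
\]
With $c=1/584$ in \eqref{eq:hard} we have $e^\Psi\le\Gamma^{1/4}$. For large
$\Gamma$ the last series is then at most $2$. This proves \eqref{eq:goal}, and
hence \eqref{eq:key}.

\medskip\noindent\textit{Step 5: Putting everything together.}
The entry $\Delta_{cc'}$ vanishes identically if neither $c$ nor $c'$ lies in a
block, or if they are distinct members of one block. In all other cases, mark
those of $c,c'$ that lie in a block. The event that all marked columns are
planted has probability $\pi\le4s/n\le4/\Gamma$. Outside this event
$\Delta_{cc'}=0$. On it, $\Delta_{cc'}$ has a constant modulus $b$, and its
sign is determined by the signs of the marked columns.

Apply \eqref{eq:key} for each choice of these signs. Since $\PP(\calE_0)\ge1/2$
and $\EE\Delta_{cc'}^2=b^2\pi$,
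\[
|\EE F_{cc'}\Delta_{cc'}|\le b\pi\big(4e^6\Gamma^{1/2}\,\EE F_{cc'}^2\big)^{1/2}
\le4e^3\,\Gamma^{-1/4}\big(\EE F_{cc'}^2\;\EE\Delta_{cc'}^2\big)^{1/2}.
\]
Now sum over $c,c'$ and average over $\bH$ and the blocks. The Cauchy--Schwarz
inequality and $4e^3<81$ give \eqref{eq:corr}.

Finally, $\F'=\F-\bH\bH^T$ is also a degree-$D$ estimator with access to $\bH$,
and $\F-\X\X^T=\F'-\bD$. Expand the square, apply \eqref{eq:corr} to $\F'$, and
minimize over the value of $\EE\fro{\F'}^2$. This gives
\[
\EE\fro{\F-\X\X^T}^2\ge(1-81^2\Gamma^{-1/2})\,\EE\fro{\bD}^2 .
\]
Since $\fro{\bD}^2=1-E_{p-1}^2\ge R_p$, the proof is complete.\qed

\subsection{Proof of Corollary \ref{cor:match}}

The assumptions give $\Gamma\ge n^{(1-\sigma)/2}/2$, so
$\log\Gamma\ge\frac{1-\sigma}3\log n$ for large $n$. Write
$\Lambda=\Lambda_{\delta,r}$, and let $p_0$ attain the maximum in
\eqref{eq:Lambda}. Put $p_1=\max\{p_0,r\}$. For the index $p$ chosen below, let
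$\tau=\mu_p/R_p$.

If $E_{p_1}\ge1/2$, take $p=p_0$. Then $\tau=1/(\Lambda E_{p_1})\le2/\Lambda$,
so
\[
\tau(mE_{p-1}+\sqrt{mD}+D)\le6c_\sigma\log n .
\]

If $E_{p_1}<1/2$, take $p=p_1$. Then $R_p>1/2$, so $p\le s_\delta$ and
$\tau\le2\mu_p$. We also have $\mu_pE_p\le\mu_{p_0}E_{p_1}\le1/\Lambda$ and
$r\mu_p\le E_p$. Thus $\tau E_{p-1}\le2/\Lambda$ and $r\tau^2\le4/\Lambda$.
Since $D\le r\log n$,
\[
\tau(mE_{p-1}+\sqrt{mD}+D)\le\frac{2m}\Lambda+2\sqrt{\tau^2D\max\{m,D\}}
\le(2c_\sigma+4\sqrt{c_\sigma})\log n .
\]
In both cases \eqref{eq:hard} holds once $c_\sigma$ is small enough. The error
bound follows from Theorem~\ref{thm:lower} and $R_p>\delta^2$.\qed

\section{Conclusion}

One function of the profile, $\Lambda_\delta$, controls both sides of sparse
phase retrieval. A fast algorithm that needs no information about the signal
succeeds with $O(\Lambda_\delta\log n)$ measurements. Low-degree estimators
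that know the profile fail with a constant factor fewer, in the range of
Corollary~\ref{cor:match}. We have not optimized the constants or run numerical
experiments. Two questions remain open: the exact logarithmic factor when
$\Lambda_\delta=n^{1-o(1)}$, and a derivation of the noiseless lower bound from
a standard average-case hardness assumption.

\end{document}
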